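\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainrestated}{Theorem \ref{res:main}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Polynomial barycentric coordinates at a single vertex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baumbach and Winter showed that, up to affine equivalence, products of simplices are the only polytopes with polynomial generalized barycentric coordinates (GBCs).
We give a short proof that reads off the product structure from the edges at one vertex.
It needs no theory of rational GBCs and no classification theorem for polytopes.
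\end{abstract}

\maketitle

\section{Introduction}

Let $P\subset\RR^d$ be a convex polytope.
\emph{Generalized barycentric coordinates} (\emph{GBCs}) are a rule for writing each point of $P$ as a convex combination of the vertices.
Formally, they are functions $\alpha_v\colon P\to\RR$, indexed by the vertices $v$, such that every $x\in P$ satisfies
\begin{alignat*}{2}
    &\text{(\emph{positivity})} &\qquad \alpha_v(x)&\ge 0,\\
    &\text{(\emph{normalization})} &\qquad \sum\nolimits_v\alpha_v(x)&=1,\\
    &\text{(\emph{precision})} &\qquad \sum\nolimits_v\alpha_v(x)\,v&=x.
\end{alignat*}

\subsection{Polynomial GBCs}

GBCs are \emph{polynomial} if each $\alpha_v$ is given by a polynomial in $x$.
This is a strong requirement.
Wachspress \cite{wachspress} observed in 1975 that among quadrangles only the parallelograms meet it.
Baumbach and Winter recently settled the general case:

\begin{theorem}[{\cite[Theorem 1.2]{BW}}]
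    \label{res:main}
    The polytopes with polynomial GBCs are exactly those that are affinely equivalent to a product of simplices.
\end{theorem}

We give a new proof, in two steps.
Place any vertex at the origin.
Differentiating the GBCs there shows that the neighboring vertices form a basis of $\RR^d$.
In this basis, the equation of each facet that misses the origin is then forced to be $\sum_{j\in J}x_j=1$, and the index sets $J$ partition $\{1,\dots,d\}$.
These are the facet equations of a product of standard simplices.

\subsection{Earlier work}

The proof in \cite[Section 4]{BW} first shows that $P$ is simple, using a bound on vertex figures that comes from vanishing orders of rational GBCs.
It then uses the connectivity of the edge graph outside a facet to show that each facet form takes only two values on the vertices.
The slack matrix turns $P$ into a $0/1$-polytope.
Finally, the product structure comes from the theorem of Kaibel and Wolff \cite{KW} that simple $0/1$-polytopes are products of $0/1$-simplices.

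We keep two ideas from that proof.
One is that $\alpha_v$ is divisible by the forms of the facets that miss $v$, which is part of Warren's theory \cite{warren}, see \cite[(2.3)]{BW}.
The other is to restrict this divisibility to an edge, where $\alpha_v$ has degree one \cite[Section 4.1]{BW}.
Our differentiation step also has a precedent: it is known in finite element theory that a pyramid admits no smooth, and in particular no polynomial, conforming shape functions \cite{wieners,LDKG}.

What we add is the observation that the edges at a single vertex already determine every facet inequality.
This removes the vanishing orders, the connectivity argument, the slack matrix and the Kaibel--Wolff theorem.

Section~\ref{sec:basics} fixes notation and contains the easy direction of Theorem~\ref{res:main}.
The other direction is proved in Section~\ref{sec:proof}.
Section~\ref{sec:lattice} is an application: it derives the lattice version conjectured by Clarke and Cox \cite{CC}.

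\section{Basic properties of GBCs}
\label{sec:basics}

By passing to the affine hull we may assume that $P\subset\RR^d$ has dimension $d$, and we skip the trivial case $d=0$.
For a facet $F$, let $\ell_F$ be an affine form that is zero on $F$ and positive on the interior of $P$.
We use two textbook facts \cite[Theorem 2.15 and Lemma 3.6]{ziegler}: $P$ is cut out by the inequalities $\ell_F\ge0$, and $P$ lies in the cone spanned by the edges at any one of its vertices.

\subsection{Positivity}

For any GBCs and any face $f$ of $P$,
\begin{equation}
    \label{eq:support}
    \alpha_v(x)=0\qquad\text{if $x\in f$ and $v\notin f$.}
\end{equation}
To see this, take an affine form $L$ that is zero on $f$ and positive on $P\setminus f$.
Then $0=L(x)=\sum_v\alpha_v(x)L(v)$, and no term of this sum is negative.

\subsection{Products of simplices}

The following construction is classical.

\begin{example}[product coordinates]
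    \label{ex:product}
    Let $S_1,\dots,S_k$ be simplices, and let $\lambda^r_v$ be the usual barycentric coordinates of $S_r$, which are affine functions.
    On $S_1\times\dots\times S_k$ put
    \[
        \alpha_{(v_1,\dots,v_k)}(y_1,\dots,y_k):=\lambda^1_{v_1}(y_1)\cdots\lambda^k_{v_k}(y_k).
    \]
    These polynomials are non-negative on the product.
    Those with a given $r$-th index $v_r$ add up to $\lambda^r_{v_r}(y_r)$.
    This gives normalization, and precision in the $r$-th factor for every $r$.
    An affine isomorphism carries polynomial GBCs to polynomial GBCs, so they exist on every affine copy of the product.
\end{example}

\section{Polynomial GBCs}
\label{sec:proof}

\begin{mainrestated}
    The polytopes with polynomial GBCs are exactly those that are affinely equivalent to a product of simplices.
\end{mainrestated}

\begin{proof}
One direction is Example~\ref{ex:product}.
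For the other, let $\{\alpha_v\}$ be polynomial GBCs on $P$.
Translate $P$ so that $0$ is a vertex, and let $w_1,\dots,w_n$ be its neighbors.
By \eqref{eq:support}, only $\alpha_0$ and $\alpha_{w_j}$ can be non-zero on the edge $[0,w_j]$.
Precision and normalization therefore give
\begin{equation}
    \label{eq:edge}
    \alpha_{w_i}(tw_j)=\delta_{ij}\,t
    \qquad\text{and}\qquad
    \alpha_0(tw_j)=1-t
\end{equation}
for $t\in[0,1]$, and hence as identities in $\RR[t]$.

\smallskip
\emph{Step 1: the neighbors form a basis.}
Differentiating the first identity at $t=0$ gives $\langle\nabla\alpha_{w_i}(0),w_j\rangle=\delta_{ij}$, so the $w_j$ are linearly independent.
They span $\RR^d$ because their cone contains $P$.
After a linear change of coordinates they are the unit vectors $e_1,\dots,e_d$.
Their cone is then the orthant $\RR^d_{\ge0}$.
It contains $P$ and satisfies the inequalities of all facets through $0$, so
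\begin{equation}
    \label{eq:P}
    P=\{x\in\RR^d_{\ge0}\mid \ell_F(x)\ge0\text{ for all facets }F\not\ni0\}.
\end{equation}

\smallskip
\emph{Step 2: the remaining facets partition the basis.}
For $F\not\ni0$, scale $\ell_F$ so that $\ell_F(0)=1$.
By \eqref{eq:support}, the polynomial $\alpha_0$ vanishes on $F$, hence on the hyperplane spanned by $F$, and so $\ell_F$ divides $\alpha_0$.
The $\ell_F$ are pairwise coprime, so their product divides $\alpha_0$ too.
Substituting $x=te_j$ and using \eqref{eq:edge}, we find that
\[
    \prod_{F\not\ni0}\ell_F(te_j)\quad\text{divides}\quad 1-t\quad\text{in }\RR[t].
\]
Each factor has constant term $1$.
They are not all constant, since otherwise $P$ would contain the ray $\RR_{\ge0}\,e_j$ by \eqref{eq:P}.
So exactly one factor equals $1-t$, and the others equal $1$.
This says that the sets $J_F:=\{j\mid \ell_F(te_j)=1-t\}$ partition $\{1,\dots,d\}$, and that $\ell_F(x)=1-\sum_{j\in J_F}x_j$.
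Now \eqref{eq:P} reads
\begin{equation}
    \label{eq:product}
    P=\prod_{F\not\ni0}\Big\{x\in\RR_{\ge0}^{J_F}\;\Big|\;\sum_{j\in J_F}x_j\le1\Big\},
\end{equation}
which is a product of simplices.
\end{proof}

\begin{remark}
    \label{rem:one_vertex}
    The proof uses less than the theorem assumes.
    It is enough that the coordinate of \emph{one} vertex is a polynomial, and that the coordinates of its neighbors are differentiable at that vertex.
    Neither condition can be dropped (Appendix~\ref{sec:examples}).
\end{remark}

\section{Strict linear precision}
\label{sec:lattice}

Baumbach and Winter note that Theorem~\ref{res:main} resolves \cite[Conjecture 4.8]{CC}.
That conjecture concerns lattice equivalence rather than affine equivalence, so we include a derivation.

Let $P\subset\RR^d$ be a $d$-dimensional lattice polytope.
Let $h_F$ be the positive multiple of $\ell_F$ whose gradient $n_F$ is a primitive integer vector.
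For $m\in P\cap\ZZ^d$ and weights $c_m>0$ put
\[
    \beta_m:=c_m\prod_F h_F^{\,h_F(m)},\qquad \beta:=\sum_m\beta_m .
\]
The polytope has \emph{strict linear precision} if the weights can be chosen so that $\sum_m\beta_m(x)\,m=\beta(x)\,x$ on $P$.
We write $\Delta_n$ for the standard $n$-simplex.

\begin{corollary}
    If $P$ has strict linear precision, then it is lattice equivalent to $k_1\Delta_{d_1}\times\dots\times k_r\Delta_{d_r}$ for some positive integers $k_i$ and $d_i$.
\end{corollary}

\begin{proof}
The hypothesis gives, for each facet $F$, the polynomial identity
\begin{equation}
    \label{eq:slp}
    \sum_m h_F(m)\,\beta_m=h_F\,\beta .
\end{equation}
On the interior of $P$ we therefore have
\[
    \nabla\beta=\sum_F\frac{n_F}{h_F}\sum_m h_F(m)\,\beta_m=\beta\sum_F n_F .
\]
Since $\beta$ is a non-zero polynomial and differentiation lowers degrees, $\sum_F n_F=0$ and $\beta$ is constant.\footnote{These two conclusions are due to Clarke and Cox \cite[Theorem 4.4]{CC}, who obtain them from Huh's theorem on varieties of maximum likelihood degree one.}
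Rescale the weights so that $\beta=1$, and write each $m$ as a convex combination $\sum_v\mu_{m,v}\,v$ of vertices.
Then $\alpha_v:=\sum_m\mu_{m,v}\,\beta_m$ are polynomial GBCs.
After a lattice translation $0$ is a vertex, and $P$ has the form \eqref{eq:product} in suitable linear coordinates.

The forms $h_1,\dots,h_d$ of the facets through $0$ are positive multiples of these coordinates.
At the origin, $h_i$ vanishes to order one, and $\beta_m$ to order $h_1(m)+\dots+h_d(m)$.
So by \eqref{eq:slp}, for each $i$ there is a lattice point $m\in P$ with $h_i(m)\ge1$ and $\sum_jh_j(m)\le1$, that is, with $h_j(m)=\delta_{ij}$.
Hence $(h_1,\dots,h_d)$ is an automorphism of the lattice $\ZZ^d$, and we may assume $h_j=x_j$.

For $F\not\ni0$, the normal $n_F$ is still supported on $J_F$.
These sets partition $\{1,\dots,d\}$, so $\sum_Fn_F=0$ forces $n_F=-\sum_{j\in J_F}e_j$.
Thus $h_F=k_F-\sum_{j\in J_F}x_j$ with the positive integer $k_F=h_F(0)$, and $P=\prod_{F\not\ni0}k_F\Delta_{|J_F|}$.
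\end{proof}

\subsection*{Statement on AI use}
The proofs and the text of this note were produced by an AI system.

\appendix

\section{Examples}
\label{sec:examples}

Neither polytope below is affinely equivalent to a product of simplices, yet each satisfies one of the two conditions in Remark~\ref{rem:one_vertex}.

\begin{example}[pyramid]
    The pyramid $\{(x,y,z)\mid 0\le x\le z,\ 0\le y\le z,\ z\le1\}$ has vertices $0$, $(0,0,1)$, $(1,0,1)$, $(0,1,1)$, $(1,1,1)$.
    In this order, GBCs are given by
    \[
        1-z,\qquad \frac{(z-x)(z-y)}{z},\qquad \frac{x(z-y)}{z},\qquad \frac{(z-x)y}{z},\qquad \frac{xy}{z},
    \]
    where the fractions are set to zero at the origin.
    The coordinate of the apex is a polynomial, but the other four are not differentiable at the apex.
\end{example}

\begin{example}[trapezoid]
    On the trapezoid with vertices $(0,0)$, $(2,0)$, $(1,1)$, $(0,1)$, put $s:=x/(2-y)$.
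    In this order, GBCs are given by
    \[
        (1-s)(1-y),\qquad s(1-y),\qquad sy,\qquad (1-s)y .
    \]
    All four are smooth near the trapezoid, but none is a polynomial.
\end{example}

\end{document}
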